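\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{leftmargin=8mm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}_{[\,]}}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\begin{document}

\title[Sharp bounds for set structured empirical processes]{Sharp bounds for set structured empirical processes need neither truncation nor Gaussianization}
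\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han \cite{Han21} determined the order of the expected supremum of a bounded empirical process under polynomial entropy conditions, on both sides of the Donsker threshold. His theorem underlies the rate optimality of global empirical risk minimizers in models with set structures. The upper bound was proved by chaining with adaptive truncation, and the lower bound by Gaussian minoration and a multiplier inequality.

We give a short proof of the whole theorem from first principles. For the upper bound we chain along increasing lower brackets. Every increment is then non-negative and only its lower tail matters, so nothing has to be truncated. For the lower bound we follow a log-partition function as the observations arrive one at a time. This argument covers all entropy exponents at once and does not use the upper bound.
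\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X_1,\ldots,X_n$ be independent with common law $P$, and let $\G_n$ be their empirical process. The convergence rate of an empirical risk minimizer (ERM) over a uniformly bounded class $\F$ is governed by quantities of the form
\begin{align}\label{eq:intro_sup}
\E\sup_{f\in\F:\,Pf^2\le\sigma^2}\abs{\G_n(f)}.
\end{align}
Suppose that the $L_2$ entropy of $\F$ at scale $\epsilon$ has order $\epsilon^{-2\alpha}$. When $\alpha>1$ the entropy integral diverges, this information no longer determines the order of \eqref{eq:intro_sup}, and the ERM may miss the minimax rate \cite{BM93}. Han \cite[Theorem 2.1]{Han21} proved a maximal inequality under $L_p$ bracketing, together with a lower bound, which shows that for classes of sets \eqref{eq:intro_sup} nevertheless has the exact order
\begin{align*}
\max\big\{\sigma^{1-\alpha},\,n^{\frac{\alpha-1}{2(\alpha+1)}}\big\},\qquad \alpha\neq1,\quad n^{-\frac1{\alpha+1}}\lesssim\sigma^2\le1.
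\end{align*}
He applied it to image and edge estimation, classification, isotonic regression and $s$-concave density estimation.

This paper gives an elementary proof of that theorem, restated as Theorem \ref{thm:main} below. It rests on two observations.

The first concerns the upper bound. A small bracket need not be small in supremum norm, so Bernstein's inequality charges each link of a bracketing chain a linear term that is in general too large. The usual remedy, followed in \cite{Han21}, is to stop the chain at a level that depends on the function and on the sample point. However, the linear term comes from one tail only: a sum of independent \emph{non-negative} variables has a sub-Gaussian lower tail, controlled by second moments alone. After replacing $\F$ by $\F\cup(-\F)$, it is enough to bound $-\G_n(f)$ from above. If we approach $f$ from below by the running maximum of its lower brackets, then every link is non-negative, and the lower tail is the one we need. Plain chaining therefore suffices.

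The second concerns the lower bound. The proof in \cite{Han21} transfers a packing to the empirical metric and applies Sudakov's inequality to a Gaussianized process. It then removes the Gaussian multipliers by means of an inequality from \cite{HW19} and the upper bound, treating $\alpha<1$ and $\alpha>1$ separately. We work directly with $N$ centered functions $g_j$ that are separated in $L_2(P)$, and with the soft maximum
\begin{align*}
\log\bigg(\frac1N\sum_{j=1}^N e^{\lambda(g_j(X_1)+\cdots+g_j(X_k))}\bigg).
\end{align*}
In expectation, each new observation raises this quantity by a definite amount, unless one summand already dominates the others. In either case the maximum must be large. The new observation is independent of the current summands, so only $L_2(P)$ distances enter.

No theorem on empirical or Gaussian processes is used in either argument.

\subsection{Related works}

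Theorems \ref{thm:main} and \ref{thm:sets} are due to Han \cite{Han21}; our contribution is the proof. Earlier bounds for non-Donsker classes of sets, with logarithmic losses, appear in \cite{Dud82}. Kur, Dagan and Rakhlin \cite{KDR19} obtained an upper bound for sets by $L_1$ chaining with Bernstein's inequality. The linear term is harmless there, but it is not harmless under $L_2$ bracketing, which Theorem \ref{thm:main} also covers.

Chaining with adaptive truncation goes back to Bass \cite{Bas85} and Ossiander \cite{Oss87}; see \cite[Sections 2.5 and 2.14]{vdVW96} and \cite{Pol02} for streamlined accounts. Both ingredients of our replacement are familiar. The lower tail bound for non-negative variables can be found in \cite{Mau03}. Nesting brackets by running maxima and minima is a standard device (see \cite{vdG00}), and nested monotone brackets also appear in \cite{KSSV26}. To our knowledge, it has not been observed that together they make truncation unnecessary.

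Our lower bound goes through Proposition \ref{prop:minoration}, the empirical process analogue of Talagrand's minoration for Bernoulli processes \cite{Tal93}. Gin\'e and Koltchinskii \cite{GK06} derived lower bounds of this kind by applying Bernoulli minoration conditionally on the sample, and we claim no novelty for the inequality itself. The telescoping of a log-partition function is borrowed from the analysis of exponential weights \cite{CBL06}, where it normally yields upper bounds. The closest argument we know is that of Chu and Raginsky \cite{CR25,CR26}, who use Gaussian integration by parts to relate Gaussian soft maxima to the sum of squared Gibbs weights. In our proof, adding one observation takes the place of integration by parts. Bayesian proofs of the much deeper majorizing measure and Bernoulli theorems are given in \cite{Zad26,LZ26}.

\subsection{Organization}

Section \ref{section:bounds} states the bounds for classes of functions and specializes them to classes of sets. Section \ref{section:proofs} contains the proofs. We do not revisit the statistical applications, which are in \cite[Section 3]{Han21}.

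\subsection{Notation}

We write $Pf=\int f\,\mathrm{d}P$, $\Prob_nf=n^{-1}\sum_{i=1}^nf(X_i)$ and $\G_n(f)=\sqrt n(\Prob_nf-Pf)$. The norm of $L_p(P)$ is $\pnorm{\cdot}{p}$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters $\alpha,p,L,\kappa,\bar\epsilon$ introduced below, and never on $n$, $\sigma$, $P$ or the class.

\section{Empirical processes indexed by functions and sets}\label{section:bounds}

\subsection{Setup and assumptions}

Fix $\alpha,L>0$ and $\kappa,\bar\epsilon\in(0,1]$. As in \cite{Han21}, index classes are taken to be countable, so that suprema are measurable. We consider a class $\F$ of measurable functions with values in $[-1,1]$ and a class $\mathscr{C}$ of measurable sets, with localizations
\begin{align*}
\F(\sigma)=\{f\in\F:Pf^2\le\sigma^2\},\qquad \mathscr{C}(\sigma)=\{C\in\mathscr{C}:P(C)\le\sigma^2\}.
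\end{align*}

The bracketing number $\Nb(\epsilon,\F,L_p(P))$ is the least number of brackets $\{f:\ell\le f\le u\}$ with $\pnorm{u-\ell}{p}<\epsilon$ whose union contains $\F$. The covering number $\mathcal{N}(\epsilon,\F,L_2(P))$ is the least number of open $\epsilon$-balls, centered in $\F$, whose union contains $\F$. (Allowing arbitrary centers would only make our hypotheses more restrictive.) For sets, $\mathcal{N}_I(\epsilon,\mathscr{C},P)$ denotes the $L_1(P)$ bracketing number of the indicators, $\mathcal{N}(\epsilon,\mathscr{C},P)$ the covering number for the distance $P(C\Delta D)$, and $\G_n(C)=\G_n(\bm1_C)$.

\begin{assumption}
The conditions on $\mathscr{C}$ are the following.
\begin{enumerate}[leftmargin=12mm]
\item[(E1)] $\log\mathcal{N}_I(\epsilon,\mathscr{C},P)\le L\epsilon^{-\alpha}$ for all $\epsilon>0$.
\item[(E2)] $\log\mathcal{N}(\epsilon/4,\mathscr{C}(\sqrt\epsilon),P)\ge L^{-1}\epsilon^{-\alpha}$ for all $0<\epsilon\le\bar\epsilon$.
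\end{enumerate}
\end{assumption}

\subsection{Upper and lower bounds}

The main result is the following.

\begin{theorem}\label{thm:main}
Let $\F$ be a countable class of measurable functions with values in $[-1,1]$, and let $\sigma>0$.
\begin{enumerate}
\item Let $p\ge1$, $r=p\wedge2$ and $\alpha\neq r$. If $\pnorm{f}{p}\le\sigma$ for all $f\in\F$, and $\log\Nb(\epsilon,\F,L_p(P))\le L\epsilon^{-\alpha}$ for all $\epsilon>0$, then
\begin{align}
\E\sup_{f\in\F}\abs{\G_n(f)}
&\lesssim\inf_{0\le\gamma\le\sigma/2}\Big\{(\sigma\bm1_{\alpha<r}+\gamma\bm1_{\alpha>r})^{\frac{r-\alpha}2}+n^{-1/2}\sigma^{-\alpha}+\sqrt n\,\gamma\Big\}\label{eq:upper_inf}\\
&\asymp
\begin{cases}
\sigma^{\frac{r-\alpha}2}+n^{-1/2}\sigma^{-\alpha},&\alpha<r,\\
n^{\frac{\alpha-r}{2(\alpha+2-r)}}+\sigma^{\frac{r-\alpha}2}+n^{-1/2}\sigma^{-\alpha},&\alpha>r.
\end{cases}\label{eq:upper_cases}
\end{align}
\item Let $\alpha\neq1$, and assume that for all $\epsilon>0$,
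\begin{align}\label{eq:entropy_upper}
L\epsilon^{-2\alpha}\ge
\begin{cases}
\log\Nb(\epsilon,\F,L_2(P)),&\alpha<1,\\
\log\Nb(\epsilon^2,\F,L_1(P)),&\alpha>1.
\end{cases}
\end{align}
Whenever $\sigma^2\ge\kappa n^{-1/(\alpha+1)}$,
\begin{align*}
\E\sup_{f\in\F(\sigma)}\abs{\G_n(f)}\lesssim\max\big\{\sigma^{1-\alpha},\,n^{\frac{\alpha-1}{2(\alpha+1)}}\big\}.
\end{align*}
\item Assume that for all $0<\epsilon\le\bar\epsilon$,
\begin{align}\label{eq:entropy_lower}
\log\mathcal{N}(\epsilon/2,\F(\epsilon),L_2(P))\ge L^{-1}\epsilon^{-2\alpha}.
\end{align}
Whenever $\sigma^2\ge\kappa n^{-1/(\alpha+1)}$,
\begin{align*}
\E\sup_{f\in\F(\sigma)}\abs{\G_n(f)}\gtrsim\max\big\{(\sigma\wedge1)^{1-\alpha},\,n^{\frac{\alpha-1}{2(\alpha+1)}}\big\}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are proved in Section \ref{section:upper}, and part (3) in Section \ref{section:lower}.
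\end{proof}

\begin{remark}[Comparison with the original statement]
Part (3) is more general than its counterpart in \cite[Theorem 2.1]{Han21}, which also assumes \eqref{eq:entropy_upper} and $\alpha\neq1$. We have made explicit two conventions that are tacit there. First, \eqref{eq:entropy_lower} is required only for small $\epsilon$; it cannot hold for large $\epsilon$. Second, the lower bound involves $\sigma\wedge1$, since $\F(\sigma)=\F(1)$ for $\sigma\ge1$.
\end{remark}

Taking $\F$ to consist of indicators gives \cite[Theorem 2.3]{Han21}.

\begin{theorem}\label{thm:sets}
Let $\kappa n^{-1/(\alpha+1)}\le\sigma^2\le1$. If (E1) holds and $\alpha\neq1$, then
\begin{align*}
\E\sup_{C\in\mathscr{C}(\sigma)}\abs{\G_n(C)}\lesssim\max\big\{\sigma^{1-\alpha},\,n^{\frac{\alpha-1}{2(\alpha+1)}}\big\}.
\end{align*}
If (E2) holds, then the reverse inequality $\gtrsim$ holds, for every $\alpha>0$.
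\end{theorem}

\begin{proof}
Let $\F=\{\bm1_C:C\in\mathscr{C}\}$. Brackets may be clipped to $[0,1]$, and then $P(u-\ell)^2\le P(u-\ell)$. Hence (E1) implies \eqref{eq:entropy_upper}. Since $P(C\Delta D)=\pnorm{\bm1_C-\bm1_D}{2}^2$, condition (E2) at scale $\epsilon^2$ is \eqref{eq:entropy_lower} at scale $\epsilon$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Proofs for Section \ref{section:bounds}}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:main}-(1) and (2)}\label{section:upper}

We start with the usual bound for a finite maximum, in one-sided form. The point is that it needs no upper bound on the functions, so the linear term vanishes when they are non-negative.

\begin{lemma}\label{lem:finite}
Let $b,v,H\ge0$, and let $\mathcal{G}$ be a family of at most $e^H$ functions, each satisfying $g\ge-b$ and $Pg^2\le v$. Then
\begin{align*}
\E\max_{g\in\mathcal{G}}\{-\G_n(g)\}\le2\sqrt{vH}+bH/\sqrt n.
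\end{align*}
\end{lemma}

\begin{proof}
We may assume $v,H>0$. Let $1/\lambda=b+\sqrt{nv/H}$, so that $-\lambda g\le1$. Since $e^x\le1+x+x^2$ for $x\le1$, we have $Pe^{-\lambda g}\le\exp(-\lambda Pg+\lambda^2v)$. By Jensen's inequality and independence,
\begin{align*}
\sqrt n\,\E\max_{g\in\mathcal{G}}\{-\G_n(g)\}
&\le\frac1\lambda\log\sum_{g\in\mathcal{G}}\E e^{\lambda n(Pg-\Prob_ng)}\\
&\le\frac H\lambda+n\lambda v\le bH+2\sqrt{nvH}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(1)]
We first show that \eqref{eq:upper_cases} bounds the expected supremum. We may assume $\sigma\le1$: if $\sigma>1$, the hypotheses also hold with $\sigma=1$, and the value of \eqref{eq:upper_cases} at $1$ is at most three times its value at $\sigma$. Replace $\F$ by $\F\cup(-\F)$. This at most doubles the bracketing numbers, so the entropy bound holds for $\epsilon\le1$ with $L+1$ in place of $L$. It now suffices to bound $\E\sup_f\{-\G_n(f)\}$.

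For $q\ge0$ put $\sigma_q=2^{-q}\sigma$, and fix a minimal cover of $\F$ by brackets of size $\sigma_q$. Assign to each $f$ a bracket $[\ell,u]$ of this cover that contains it, and set $\ell_qf=\ell\vee(-1)$. Then
\begin{align*}
-1\le\ell_qf\le f,\qquad\pnorm{f-\ell_qf}{p}\le\sigma_q.
\end{align*}
Define $\pi_qf=\ell_0f\vee\cdots\vee\ell_qf$. For every $Q\ge0$,
\begin{align}\label{eq:chain}
f=\pi_0f+\sum_{q=1}^Q(\pi_qf-\pi_{q-1}f)+(f-\pi_Qf).
\end{align}
We treat the three parts in turn, using that $Ph^2\le2P\abs{h}^r\le2\pnorm{h}{p}^r$ whenever $\abs{h}\le2$.

The first term satisfies $\abs{\pi_0f}\le1$ and $\pnorm{\pi_0f}{p}\le2\sigma$. Lemma \ref{lem:finite} with $b=1$, $v\asymp\sigma^r$ and $H\asymp\sigma^{-\alpha}$ gives
\begin{align*}
\E\sup_f\{-\G_n(\pi_0f)\}\lesssim\sigma^{\frac{r-\alpha}2}+n^{-1/2}\sigma^{-\alpha}.
\end{align*}

The $q$th link satisfies $0\le\pi_qf-\pi_{q-1}f\le f-\ell_{q-1}f\le2$, so its second moment is at most $2\sigma_{q-1}^r$. It is determined by $\ell_0f,\ldots,\ell_qf$, so the logarithm of the number of such links is at most $(L+1)\sum_{i\le q}\sigma_i^{-\alpha}\lesssim\sigma_q^{-\alpha}$. Lemma \ref{lem:finite} with $b=0$ gives
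\begin{align*}
\E\sup_f\{-\G_n(\pi_qf-\pi_{q-1}f)\}\lesssim\sigma_q^{\frac{r-\alpha}2}.
\end{align*}

The last term is non-negative as well, so for every sample
\begin{align*}
-\G_n(f-\pi_Qf)\le\sqrt n\,P(f-\pi_Qf)\le\sqrt n\,\sigma_Q.
\end{align*}
Adding these estimates, we obtain
\begin{align}\label{eq:chain_bound}
\E\sup_{f\in\F}\abs{\G_n(f)}\lesssim n^{-1/2}\sigma^{-\alpha}+\sum_{q=0}^Q\sigma_q^{\frac{r-\alpha}2}+\sqrt n\,\sigma_Q.
\end{align}

If $\alpha<r$, let $Q\to\infty$. If $\alpha>r$, the geometric sum has the order of its last term. Let $\gamma_n=n^{-1/(\alpha+2-r)}$, so that
\begin{align*}
\gamma_n^{\frac{r-\alpha}2}=\sqrt n\,\gamma_n=n^{\frac{\alpha-r}{2(\alpha+2-r)}},
\end{align*}
and let $Q$ be the first index with $\sigma_Q\le\gamma_n$. Then $\sigma_Q\ge(\gamma_n\wedge\sigma)/2$. In both cases \eqref{eq:chain_bound} yields \eqref{eq:upper_cases}.

Finally, \eqref{eq:upper_inf} and \eqref{eq:upper_cases} have the same order for every $\sigma>0$. For $\alpha<r$ the infimum is attained at $\gamma=0$. For $\alpha>r$ and $0<\gamma\le\sigma/2$, monotonicity of the two summands gives
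\begin{align*}
\gamma^{\frac{r-\alpha}2}+\sqrt n\,\gamma\ge\gamma_n^{\frac{r-\alpha}2}\vee\sigma^{\frac{r-\alpha}2},
\end{align*}
and the two sides have the same order at $\gamma=(\gamma_n\wedge\sigma)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(2)]
For $\alpha>1$, apply part (1) to $\F$ with $p=1$ and radius $1$. The resulting bound has order $n^{(\alpha-1)/(2(\alpha+1))}$. For $\alpha<1$, apply part (1) to $\F(\sigma)$ with $p=2$ and entropy exponent $2\alpha$. The resulting bound is $\sigma^{1-\alpha}+n^{-1/2}\sigma^{-2\alpha}$, and the second term is $\lesssim\sigma^{1-\alpha}$ because $\sigma^{1+\alpha}\gtrsim n^{-1/2}$.
\end{proof}

\begin{remark}
The same chain gives two further known bounds.
\begin{enumerate}
\item Inequality \eqref{eq:chain_bound} is also valid when $\alpha=r$. Taking $p=\alpha=\sigma=1$ and $Q=\lceil\log_2n\rceil$, we see that (E1) with $\alpha=1$ implies $\E\sup_{C\in\mathscr{C}}\abs{\G_n(C)}\lesssim\log(en)$.
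\item Boundedness is not needed for Ossiander's maximal inequality. Let $\F$ have an envelope $F\in L_2(P)$. Use \eqref{eq:chain} with $p=2$, $\sigma=2\pnorm{F}{2}$, $\ell_0f=-F$ and unclipped brackets for $q\ge1$, and put $H_i=\log\Nb(\sigma_i,\F,L_2(P))$. The first term contributes zero, and the $q$th link contributes at most $2\sigma_{q-1}\sum_{i=1}^q\sqrt{H_i}$. Letting $Q\to\infty$ gives
\begin{align*}
\E\sup_{f\in\F}\{-\G_n(f)\}\le8\sum_{i\ge1}\sigma_i\sqrt{H_i}\le16\int_0^{\pnorm{F}{2}}\sqrt{\log\Nb(\epsilon,\F,L_2(P))}\,\mathrm{d}\epsilon,
\end{align*}
and the same bound holds for $-\F$.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}-(3)}\label{section:lower}

We prove a minoration for a finite separated family, and then apply it at the two ends of the admissible range of scales.

\begin{proposition}\label{prop:minoration}
Let $N\ge2$ and $\delta>0$. Suppose $g_1,\ldots,g_N$ satisfy $Pg_j=0$, $\abs{g_j}\le2$, and $\pnorm{g_i-g_j}{2}\ge\delta$ for $i\neq j$. Then
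\begin{align*}
\E\max_{j\le N}\abs{\G_n(g_j)}\ge\frac1{128}\min\big\{\delta\sqrt{\log N},\,\sqrt n\,\delta^2\big\}.
\end{align*}
\end{proposition}

\begin{proof}
Any random variable $Y$ with $\abs{Y}\le1/2$ satisfies
\begin{align}\label{eq:reverse}
\log\E e^Y\ge\E Y+\tfrac14\Var Y.
\end{align}
Indeed, $e^y\ge1+y+y^2/2+y^3/6\ge1+y+y^2/3$ for $y\ge-1$. Hence $\E e^{Y-\E Y}\ge1+\frac13\Var Y$, and $\log(1+x/3)\ge x/4$ for $0\le x\le1$.

Fix $0<\lambda\le1/4$. For $0\le k\le n$ let $S_k(j)=g_j(X_1)+\cdots+g_j(X_k)$ and
\begin{align*}
M_k=\max_j\abs{S_k(j)},\qquad Z_k=\frac1N\sum_je^{\lambda S_k(j)},\qquad w_k(j)=\frac{e^{\lambda S_k(j)}}{NZ_k}.
\end{align*}
Put $m=\E M_n$. Each $S_k(j)$ is a martingale in $k$, so $\E M_k\le m$ by Jensen's inequality.

We have $Z_{k+1}/Z_k=\sum_jw_k(j)e^{\lambda g_j(X_{k+1})}$. Apply \eqref{eq:reverse} to $j\mapsto\lambda g_j(X_{k+1})$ under the probability vector $w_k$:
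\begin{align*}
\log\frac{Z_{k+1}}{Z_k}\ge\lambda\sum_jw_k(j)g_j(X_{k+1})+\frac{\lambda^2}8\sum_{i,j}w_k(i)w_k(j)(g_i-g_j)^2(X_{k+1}).
\end{align*}
Since $X_{k+1}$ is independent of $w_k$, the first sum has mean zero, and separation gives
\begin{align}\label{eq:increment}
\E\log\frac{Z_{k+1}}{Z_k}\ge\frac{\lambda^2\delta^2}8\,\E\Big[1-\sum_jw_k(j)^2\Big]\ge\frac{\lambda^2\delta^2}8\,\E\Big[1-\max_jw_k(j)\Big].
\end{align}

Next, a single weight can be large only if $M_k$ is large. With $t=2\lambda M_k/\log N$,
\begin{align}\label{eq:weights}
\max_jw_k(j)\le1\wedge\frac{e^{2\lambda M_k}}N=1\wedge N^{t-1}\le\frac{1+t}2.
\end{align}
The last step is trivial for $t\ge1$. For $0\le t\le1$ it follows from $N^{t-1}\le2^{t-1}$ and convexity.

Insert \eqref{eq:weights} in \eqref{eq:increment} and sum over $0\le k<n$. As $Z_0=1$ and $Z_n\le e^{\lambda M_n}$,
\begin{align*}
\lambda m\ge\E\log Z_n\ge\frac{n\lambda^2\delta^2}{16}\Big(1-\frac{2\lambda m}{\log N}\Big).
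\end{align*}
Thus either $m\ge(\log N)/(4\lambda)$ or $m\ge n\lambda\delta^2/32$. Choose
\begin{align*}
\lambda=\tfrac14\min\big\{1,\,\delta^{-1}\sqrt{(\log N)/n}\big\}.
\end{align*}
In both cases $m\ge\frac1{128}\min\{\delta\sqrt{n\log N},\,n\delta^2\}$, and we divide by $\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(3)]
Fix $c\in(0,\bar\epsilon]$ with $L^{-1}c^{-2\alpha}\ge2\log8$, and let $0<\epsilon\le c$. By \eqref{eq:entropy_lower}, we can choose greedily at least $\exp(L^{-1}\epsilon^{-2\alpha})$ functions in $\F(\epsilon)$ at mutual $L_2(P)$ distances at least $\epsilon/2$. Their means lie in $[-\epsilon,\epsilon]$, so at least one eighth of them have means in a common interval of length $\epsilon/4$. Call these $f_1,\ldots,f_N$. Then $\log N\ge(2L)^{-1}\epsilon^{-2\alpha}\ge\log8$, and the centered functions $g_j=f_j-Pf_j$ satisfy, for $i\neq j$,
\begin{align*}
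P(g_i-g_j)^2=P(f_i-f_j)^2-(Pf_i-Pf_j)^2\ge\frac{\epsilon^2}4-\frac{\epsilon^2}{16}\ge\frac{\epsilon^2}9.
\end{align*}
Since $\G_n(g_j)=\G_n(f_j)$, Proposition \ref{prop:minoration} with $\delta=\epsilon/3$ gives
\begin{align}\label{eq:one_scale}
\E\sup_{f\in\F(\epsilon)}\abs{\G_n(f)}\gtrsim\min\big\{\epsilon^{1-\alpha},\,\sqrt n\,\epsilon^2\big\}.
\end{align}

Now let $\sqrt\kappa\,n^{-1/(2(\alpha+1))}\le\tau\le\sigma\wedge1$, and take $\epsilon=c\tau$. Then $\F(\epsilon)\subset\F(\sigma)$ and $\sqrt n\,\tau^2\gtrsim\tau^{1-\alpha}$, so \eqref{eq:one_scale} yields
\begin{align*}
\E\sup_{f\in\F(\sigma)}\abs{\G_n(f)}\gtrsim\tau^{1-\alpha}.
\end{align*}
The two endpoints of the range of $\tau$ give the two terms of the claimed maximum.
\end{proof}

\end{document}
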